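\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}

\newcommand\Aut{{\rm Aut}}
\newcommand\Out{{\rm Out}}
\newcommand\Sym{{\rm Sym}}
\newcommand\PSL{{\rm PSL}}
\newcommand\GL{{\rm GL}}
\newcommand\AGL{{\rm AGL}}
\newcommand\PGammaL{{\rm P}\Gamma{\rm L}}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cM{\mathcal M}

\begin{document}
\title[Isomorphism of bicirculants and Cayley graphs]{Isomorphism of bicirculants and of Cayley graphs of groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that isomorphism can be decided, and the automorphism group computed, in polynomial time for graphs given with a group of automorphisms that has bounded rank and boundedly many orbits, all of the same length. This solves the isomorphism problem for bicirculants, for Cayley graphs of dihedral and metacyclic groups and of abelian groups of bounded rank, and for all Cayley graphs of cube-free order.
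\end{abstract}

\maketitle

\noindent{\bf Keywords:} graph isomorphism, bicirculant, Cayley graph, permutation group.

\noindent{\bf Math. Subj. Class.:} 05C60; 20B25; 20B40

\section{Introduction}

A graph is a \emph{$k$-circulant} if some automorphism has exactly $k$ cycles, all of the same length. For $k=1$ and $k=2$ these are the \emph{circulants} and the \emph{bicirculants}. The isomorphism problem for Cayley graphs over a family of groups asks for a polynomial-time test of whether two given Cayley graphs of groups in the family are isomorphic. For cyclic groups it was solved by Evdokimov and Ponomarenko \cite{EP} and by Muzychuk \cite{Mu04}. Ponomarenko \cite{Po} then computed the automorphism group of a circulant in polynomial time, and Muzychuk and Ponomarenko \cite{MP} extended the isomorphism test to other cyclic objects.

For non-cyclic groups, tests are known for special families. These include abelian groups of order $4p$ \cite{NP}, the groups $\mathbb Z_p\times\mathbb Z_{p^a}$ with $p\leqslant3$ \cite{Ry}, and almost simple groups when the connection set is closed under conjugation \cite{PV}. For dihedral groups of square-free order, a test follows from the Cayley isomorphism property proved by Kov\'acs and Somlai \cite{KS}. For bicirculants, and even for Cayley graphs of arbitrary dihedral groups, we know of no earlier polynomial bound. Babai's general algorithm \cite{Ba} takes quasipolynomial time.

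The \emph{rank} of a finite group is the least $r$ such that every subgroup can be generated by $r$ elements. An \emph{$(r,k)$-graph} is a pair $(\Gamma,R)$, where $\Gamma$ is a graph and $R\leqslant\Aut(\Gamma)$ has rank at most $r$ and at most $k$ orbits on vertices, all of the same length. The group $R$ is given by generators.

\begin{theo}\label{main}
Fix positive integers $r$ and $k$. There is a deterministic polynomial-time algorithm which, given $(r,k)$-graphs $(\Gamma,R)$ and $(\Gamma',R')$,
\begin{enumerate}[{\rm (a)}]
\item finds generators for $\Aut(\Gamma)$;
\item finds an isomorphism from $\Gamma$ to $\Gamma'$, or reports that there is none.
\end{enumerate}
\end{theo}

The groups $R$ and $R'$ need not be isomorphic, and the valency is unrestricted. Both groups are part of the input, so we do not solve the problem of recognising these graphs. Corollary \ref{families} lists some families to which the theorem applies.

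The proof starts from the method of Devillers, Giudici and Jin \cite{DGJ} for arc-transitive bicirculants. They follow a cyclic subgroup with two orbits through blocks and normal quotients, where it still has few orbits. They then identify the primitive groups that contain it, using in particular a theorem of M\"uller \cite{Mul}. We apply this method to $R$ along a whole chain of normal quotients. In Section 3 we find the normal subgroups that can arise, and in Section 4 we deduce that each step of the chain is of one of two kinds. Either its local groups are within reach of Luks's algorithm \cite{Lu}, or it comes from a normal product of alternating or projective groups in standard actions.

Reducing to Luks's algorithm in an iterated wreath product is the strategy used for cyclic objects in \cite{MP}. There it rests on Muzychuk's theorem \cite{Mu99} that two regular cyclic subgroups of a permutation group can be conjugated into a common soluble subgroup. We do not try to conjugate $R$ and $R'$. Instead, in Section 5, we compute the normal products one at a time from the bottom of the chain, and remove them by the Frattini argument. Section 6 contains the applications. The proof depends on the classification of finite simple groups.

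\section{Preliminaries}

In this section we fix notation, state the results that we quote, and prove three basic lemmas.

\subsection{Groups and graphs}

All groups and graphs are finite. Graphs may be directed and may have coloured arcs. We write $G^\Delta$ for the group induced by $G$ on $\Delta$, and $n_p$ for the $p$-part of an integer $n$. The number $r$ is fixed throughout. \emph{Bounded}, \emph{sufficiently large} and $O(1)$ refer to constants depending only on $r$ and on those of the parameters $k,\kappa,c$ that are present.

A group $R$ acting on $\Delta$ is \emph{$\kappa$-balanced} if it has rank at most $r$ and $|\Delta|$ divides $\kappa|x^R|$ for every $x\in\Delta$. In this case $R$ has at most $\kappa$ orbits, and $|\Delta|$ divides $\kappa|R^\Delta|$. We say \emph{balanced} when $\kappa$ is bounded.

For $c\geqslant5$, a group is \emph{$c$-restricted} if it has no section isomorphic to $A_c$. We say \emph{restricted} when $c$ is bounded. The $c$-restricted groups are closed under subgroups, quotients and extensions. Groups of bounded rank and linear groups of bounded dimension are restricted.

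The letter $T$ always denotes a nonabelian simple group. Let $m(T)$ be its degree if $T$ is alternating, the dimension of its natural module if $T$ is classical, and $0$ otherwise. The ambiguities for small $m(T)$ will not matter. Then $T$ is restricted precisely when $m(T)$ is bounded. The \emph{standard actions} are those of $A_m$ on $j$-subsets with $1\leqslant j<m/2$, and of $\PSL(m,q)$ on points or on hyperplanes. We use \cite{DM} for the O'Nan--Scott theorem and for Scott's lemma on subdirect products, and \cite{KL} for the basic facts on simple groups and their subgroups. In particular, $T$ is $2$-generated and $|\Out(T)|<|T|$.

\subsection{Some group theory}

\begin{theo}[{\cite{BCP,Lu}}]\label{luks}
Fix $c\geqslant5$.
\begin{enumerate}[{\rm (1)}]
\item A $c$-restricted primitive group of degree $d$ has order $d^{O(1)}$.
\item Let $\Gamma,\Gamma'$ be graphs on $\Omega,\Omega'$, let $W\leqslant\Sym(\Omega)$ be $c$-restricted, and let $\varphi:\Omega\to\Omega'$ be a bijection. In polynomial time one can compute $\Aut(\Gamma)\cap W$, and find an isomorphism from $\Gamma$ to $\Gamma'$ in $W\varphi$ if there is one.
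\end{enumerate}
\end{theo}

\begin{theo}\label{as}
Let $H$ be an almost simple primitive group of degree $d$ with socle $T$.
\begin{enumerate}[{\rm (1)}]
\item {\rm (\cite{Li})} Either $|H|<d^9$, or $T=A_m$ acts on subsets or on partitions, or $T$ is classical in a subspace action.
\item {\rm (\cite{BLS})} A point stabiliser in $T$ can be generated by four elements.
\end{enumerate}
\end{theo}

As usual, subspace actions include those of linear groups on pairs of subspaces, and those of symplectic groups in characteristic $2$ on quadratic forms.

\subsection{Basic lemmas}

\begin{lemma}\label{order}
Let $R$ have rank at most $r$.
\begin{enumerate}[{\rm (1)}]
\item $|R|$ divides a bounded power of the exponent of $R$.
\item If $R\leqslant S_m$ has at most $k$ orbits, then $|R|\leqslant m^{O(1)}$.
\item If $R\leqslant S_m$, then $|R|\leqslant2^{o(m)}$ as $m\to\infty$.
\item If $R\leqslant\Aut(T)$, then $|R|\leqslant|T|^{o(1)}$ as $m(T)\to\infty$.
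\end{enumerate}
\end{lemma}
\begin{proof}
(1) A $p$-group of rank at most $r$ has a powerful subgroup of index $p^{O(1)}$, and that subgroup is a product of $r$ cyclic groups \cite[Chapter 2]{DDMS}. Apply this to the Sylow subgroups of $R$.

(2) We may assume that $R$ is transitive. Then $R$ embeds in an iterated wreath product of primitive sections of $R$ whose degrees have product $m$. Its exponent is at most the product of their orders, which is $m^{O(1)}$ by Theorem \ref{luks}(1). Now use (1).

(3) Fix $D\geqslant3$, and let $m_1,m_2,\ldots$ be the orbit lengths exceeding $D$. By (2), the exponent of $R$ is at most $D!\prod m_i^{O(1)}\leqslant D!\,2^{O(m\log D/D)}$, where the implied constants do not depend on $D$. Use (1), and take $D$ arbitrarily large.

(4) By (3) we may assume that $T$ is classical, with natural module $V$ of order $p^M$. A subgroup of index at most $2$ in $R$ lifts to a group $Q\leqslant\GL(M,p)$ of semilinear maps of $V$, of rank at most $r+1$. By (1), $|O_p(Q)|\leqslant(pM)^{O(1)}$. For each composition factor $U$ of $V$ over $\mathbb F_p$, the group $U\rtimes Q^U$ is primitive and restricted, so $|Q^U|\leqslant|U|^{O(1)}$. Hence $|Q|\leqslant|V|^{O(1)}=|T|^{o(1)}$.
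\end{proof}

Part (3) of the next lemma plays the role of \cite[Lemmas 3.1 and 3.2]{DGJ}.

\begin{lemma}\label{inherit}
\begin{enumerate}[{\rm (1)}]
\item If $R$ is $\kappa$-balanced on $\Delta$, and $\Delta\to\Lambda$ is an equivariant surjection with fibres of equal size, then $R$ is $\kappa$-balanced on $\Lambda$.
\item A subgroup of index $b$ in a $\kappa$-balanced group is $b\kappa$-balanced.
\item Let $(\Gamma,R)$ be an $(r,k)$-graph and $G=\Aut(\Gamma)$. Let $\cP,\cQ$ be $G$-invariant partitions of the vertex set, such that $\cP$ refines $\cQ$ and $\cQ$ refines the partition into $G$-orbits. For $\Delta\in\cQ$, the stabiliser $R_\Delta$ is $k!$-balanced on the parts of $\cP$ in $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the preimage of an orbit is a union of orbits. For (2), if $|R:R_1|=b$ then $|x^R|$ divides $b|x^{R_1}|$. For (3), the $R_\Delta$-orbit of a vertex $x\in\Delta$ is $x^R\cap\Delta$, which has size $|x^R|/|R:R_\Delta|$. So $R_\Delta$ has at most $k$ orbits on $\Delta$, all of the same length, and (1) applies.
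\end{proof}

\begin{lemma}\label{bounded}
Let $R\leqslant\Sym(\Delta)$ be $\kappa$-balanced.
\begin{enumerate}[{\rm (1)}]
\item If $\Delta=\mathbb F_p^a$ and $R\leqslant\AGL(a,p)$, then $a$ is bounded.
\item If $\Delta=\Lambda^a$ with $|\Lambda|\geqslant2$ and $R\leqslant\Sym(\Lambda)\wr S_a$, then $a$ is bounded.
\item If $R$ normalises $T^a$ acting on the cosets of a full diagonal subgroup, where $a\geqslant2$, then $a$ and $m(T)$ are bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Every orbit of a Sylow $p$-subgroup $P$ of $R$ has length at least $|\Delta|_p/\kappa$. If $P$ induces a group of exponent at most $e$ on one of its orbits, then Lemma \ref{order}(1) gives
\begin{equation}\label{sylow}
|\Delta|_p\leqslant\kappa e^{O(1)}.
\end{equation}

(1) Take $e=p(a+1)$ in \eqref{sylow}.

(2) Choose $p$ dividing $|\Lambda|$. The stabiliser in $P$ of a coordinate has an orbit of length at most $|\Lambda|_p$ on the corresponding copy of $\Lambda$. Choose one for each $P$-orbit of coordinates and take its images under $P$. The product of these $a$ sets is $P$-invariant, and $P$ induces on it a group of exponent at most $a|\Lambda|_p$. Thus $|\Lambda|_p^a\leqslant\kappa(a|\Lambda|_p)^{O(1)}$, which bounds $a$.

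(3) A full diagonal subgroup is self-normalising, so $R$ embeds in $\Aut(T)\wr S_a$. Some prime $p$ dividing $|T|$ has $|\Out(T)|_p\leqslant|T|_p$. Then \eqref{sylow} gives $|T|_p^{a-1}\leqslant\kappa(a|T|_p^2)^{O(1)}$, so $a$ is bounded. Lemma \ref{order}(4) now gives $|T|\leqslant\kappa|R|\leqslant\kappa\,a!\,|T|^{o(1)}$, so $m(T)$ is bounded.
\end{proof}

\section{Products of simple groups normalised by a balanced group}

In this section we study a transitive group $S=T_1\times\cdots\times T_\ell\leqslant\Sym(\Delta)$, with each $T_i\cong T$, that is normalised by a $\kappa$-balanced group $R\leqslant\Sym(\Delta)$. Fix $x\in\Delta$ and put $K=S_x$.

Let $I$ be the set of $i$ such that $K$ projects onto $T_i$. By Scott's lemma, the projection $K_I$ of $K$ to $T_I=\prod_{i\in I}T_i$ is a product of full diagonal subgroups, whose supports partition $I$. The group $K/(K\cap T_I)$ is a subdirect product of proper subgroups of $T$, so it has no composition factor $T$. Hence $K\cap T_I=K_I$. As $K$ is core-free, each support has size at least $2$.

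Call these supports, and the singletons outside $I$, the \emph{cells}. They do not depend on $x$, so $R$ permutes them. For a cell $J$, let $\Lambda_J$ be the set of orbits of $\prod_{i\notin J}T_i$ on $\Delta$. Then $|\Lambda_J|>1$, and $T_J$ acts on $\Lambda_J$ with a full diagonal stabiliser if $|J|\geqslant2$. The natural map $\Delta\to\prod_J\Lambda_J$ is equivariant for $SR$. Since $S$ is transitive on both sets, it is surjective with fibres of equal size.

\begin{lemma}\label{smallT}
If $T$ is $c$-restricted, then $\ell$ is bounded and $N_{\Sym(\Delta)}(S)$ is restricted.
\end{lemma}
\begin{proof}
By Theorem \ref{luks}(1), there is a constant $\varepsilon\in(0,1/2]$ such that every proper subgroup of $T$ has index at least $|T|^\varepsilon$. Thus $|\Lambda_J|\geqslant|T|^{\varepsilon|J|}$ for each cell, and $|\Delta|\geqslant|T|^{\varepsilon\ell}$.

The normaliser of $S$ has a normal subgroup $C_{\Sym(\Delta)}(S)\cong N_S(K)/K$, and the quotient embeds in $\Aut(T)\wr S_\ell$. So its $p$-elements have order at most $\ell|T|_p|\Aut(T)|_p$. Now $|\Delta|$ divides $\kappa|R|$, and its prime divisors are among the at most $\log_2|T|$ primes dividing $|T|$. By Lemma \ref{order}(1),
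\[
|T|^{\varepsilon\ell}\leqslant|\Delta|\leqslant\kappa|T|^{O(3+\log_2\ell)}.
\]
Hence $\ell$ is bounded, and the second assertion follows from the description of the normaliser.
\end{proof}

For large $m(T)$ we begin with the almost simple primitive case. The use of primitive prime divisors below goes back to Hering \cite{He}.

\begin{prop}\label{primitive}
Let $H$ be an almost simple primitive group of degree $d$ with socle $T$, containing a $\kappa$-balanced subgroup $R$. If $m=m(T)$ is sufficiently large, then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $T=A_m$ acts on $j$-subsets with $j$ bounded, $R$ has at most $\kappa$ orbits on the $m$ points, and $|R|\leqslant m^{O(1)}$.
\item $T=\PSL(m,q)$, where $q=p^f$, acts on points or hyperplanes. Every subgroup of $\Aut(T)$ of rank at most $r$ that contains $R$ normalises a Singer cycle, and so has order at most $2mfd$.
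\end{enumerate}
\end{prop}
\begin{proof}
We have $d\leqslant\kappa|R|\leqslant\kappa|T|^{o(1)}$, which excludes the first case of Theorem \ref{as}(1).

Let $T=A_m$. An action on partitions has degree at least $2^{m/2}$, contrary to Lemma \ref{order}(3). So $T$ acts on $j$-subsets with $j<m/2$. A permutation group has at least as many orbits on $j$-subsets as on points \cite{LW}. Hence $R$ has at most $\kappa$ orbits on points, and $|R|\leqslant m^{O(1)}$. Then $\binom mj\leqslant\kappa m^{O(1)}$ bounds $j$, and (a) holds.

Now let $T$ be classical in a subspace action. Its natural module $V$ has dimension $m$ over $\mathbb F_{q^\delta}$, where $q=p^f$, and $\delta=2$ for unitary groups and $\delta=1$ otherwise. The $p$-elements of $\Aut(T)$ have order at most $4pmf$, so $d_p\leqslant\kappa(4pmf)^{O(1)}$. A non-parabolic subspace action has $d_p\geqslant q^{m/2-2}$. Hence the action is parabolic.

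Put $e=m-2$ for orthogonal groups of plus type. Put $e=m-1$ for orthogonal groups of odd dimension and unitary groups of even dimension, and $e=m$ in all other cases. Let $M=\delta fm$ and $E=\delta fe$, so that $M<2E$. Let $\Phi$ be the largest divisor of $p^E-1$ that is coprime to $p^i-1$ for all $0<i<E$. The usual estimate for cyclotomic polynomials gives
\begin{equation}\label{ppd}
\Phi\geqslant p^{\phi(E)}/(4E),
\end{equation}
where $\phi$ is Euler's function. By the order formulae, $\Phi$ divides $|T|$ and is coprime to the order of each proper parabolic subgroup. So $\Phi$ divides $d$. Its prime divisors are congruent to $1$ modulo $E$ and therefore exceed $\kappa$. Thus $\Phi$ divides $|R|$.

Let $R\leqslant R_1\leqslant\Aut(T)$, with $R_1$ of rank at most $r$. Let $Q\leqslant\GL(M,p)$ be the full group of semilinear maps that lifts $R_1\cap\PGammaL(V)$. It has rank at most $r+1$ and order divisible by $\Phi$. As $M<2E$, its Sylow $s$-subgroup $Y_s$ is cyclic for each prime $s$ dividing $\Phi$.

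We claim that $O_s(Q)\neq1$ for one such $s$. Suppose not. The generalised Fitting subgroup of $Q$ contains its centraliser, so each $Y_s$ acts faithfully on it. Being cyclic of prime-power order, $Y_s$ then acts faithfully on some $O_t(Q)$ with $t\neq s$, or on the product of the components of $Q$. We bound the contribution of each possibility to $\Phi$.
\begin{itemize}
\item The case $t=p$ does not occur. Indeed, $Y_s$ would act faithfully on the Frattini quotient of $O_p(Q)$, whose dimension is at most $r+1<E$.
\item If $t\neq p$ and $O_t(Q)$ is abelian, then $Y_s$ faithfully permutes its weight spaces over $\overline{\mathbb F}_p$. So $|Y_s|\leqslant M$ and $s=E+1$. The total contribution is at most $M$.
\item If $t\neq p$ and $O_t(Q)$ is nonabelian, then $t$ divides the degree of an absolutely irreducible constituent of $\prod_{u\neq p}O_u(Q)$. These primes $t$ therefore have sum at most $M$, and there are at most $\sqrt{2M}$ of them. As $Y_s$ embeds in $\GL(r+1,t)$, the total contribution is at most $M^{O(\sqrt M)}$.
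\item The rank bound shows that there are boundedly many components. It also shows that each simple quotient $U$ of a component either has bounded order, or has bounded Lie rank over a field of bounded degree over $\mathbb F_t$. In the second case, if $t=p$ then $|\Aut(U)|$ is coprime to $\Phi$. If $t\neq p$, then $t=O(M)$ by the Landazuri--Seitz bounds \cite{LS}, so $|\Aut(U)|\leqslant M^{O(1)}$. The total contribution is at most $M^{O(1)}$.
\end{itemize}
Hence $\Phi\leqslant M^{O(\sqrt M)}$. This contradicts \eqref{ppd}, because $\phi(E)\geqslant E^{2/3}$ for large $E$. The claim follows.

Thus $R_1$ normalises a subgroup $Y\leqslant T$ of prime order dividing $\Phi$. This subgroup is irreducible on an $e$-dimensional subspace of $V$, and $|N_{\Aut(T)}(Y):C_T(Y)|\leqslant(mf)^{O(1)}$. If $T$ is symplectic or orthogonal, then $|C_T(Y)|\leqslant q^{m/2+3}$ and $d\geqslant q^{m-3}$. If $T$ is unitary, then $|C_T(Y)|\leqslant q^{m+3}$ and $d\geqslant q^{2m-4}$. Both cases contradict $d\leqslant\kappa|R|$.

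So $T=\PSL(m,q)$, and $N_{\Aut(T)}(Y)$ is the normaliser of a Singer cycle, of order $2mf(q^m-1)/(q-1)$. Proper parabolic subgroups other than point and hyperplane stabilisers have index at least $q^{2m-4}$. Therefore (b) holds.
\end{proof}

We return to the group $S=T_1\times\cdots\times T_\ell$.

\begin{prop}\label{largeT}
There are constants $\ell_0,j_0$ such that the following holds whenever $m=m(T)$ is sufficiently large. We have $\ell\leqslant\ell_0$, and $L=N_{\Sym(\Delta)}(S)$ preserves a partition of $\Delta$ such that
\begin{enumerate}[{\rm (1)}]
\item the stabiliser in $L$ of a part induces a restricted group on that part;
\item $S$ acts on the set of parts as a product of standard actions of $T_1,\ldots,T_\ell$, in which the subsets have size at most $j_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemmas \ref{inherit}(1) and \ref{bounded}(2) to the product of the sets $\Lambda_J$ over an $R$-orbit of cells. It follows that the stabiliser $R_J$ has bounded index in $R$, and so is balanced on $\Lambda_J$. By Lemma \ref{bounded}(3), every cell is a singleton.

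Choose a maximal $T_iR_i$-invariant partition $\bar\Lambda_i$ of $\Lambda_i$ with more than one part, making these choices compatibly with the action of $R$. The primitive group induced on $\bar\Lambda_i$ has $T_i$ as a normal subgroup. If $T_i$ had a non-trivial centraliser there, then the socle would be $T^2$ in diagonal action, contrary to Lemma \ref{bounded}(3). So the group is almost simple, and Proposition \ref{primitive} applies.

In particular, the numbers $|\bar\Lambda_i|$ take boundedly many values. Applying Lemma \ref{bounded}(2) to the product of the $\bar\Lambda_i$ of each size shows that $\ell$ is bounded. Put $\nu=m$ if $T=A_m$, and $\nu=mf$ if $T=\PSL(m,p^f)$. The image of $R_i$ in $\Aut(T_i)$ has order at most $\nu^{O(1)}|\bar\Lambda_i|$.

Let $C=C_R(S)$, and let $K^+$ be the stabiliser in $S$ of the set $x^C$. Then $K\unlhd K^+$ and $K^+/K\cong C$. The group $R/C$ has at most $\kappa$ orbits on the set of $C$-orbits, so
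\[
|S:K^+|\leqslant\kappa|R/C|\leqslant\nu^{O(1)}\prod_i|\bar\Lambda_i|.
\]
Let $M_i$ be the stabiliser in $T_i$ of the image of $x$ in $\bar\Lambda_i$. As $C$ is trivial on each $\bar\Lambda_i$, we have $K^+\leqslant\prod M_i$. Hence $|M_i:K^+\cap T_i|\leqslant\nu^{O(1)}$.

If $T=A_m$, then $K^+\cap T_i$ is a proper subgroup of index $m^{O(1)}$. By \cite[Theorem 5.2A]{DM}, it lies between the pointwise and setwise stabilisers of a non-empty set of bounded size. Let $E_i$ be the pointwise stabiliser.

If $T=\PSL(m,q)$, let $E_i$ be the last term of the derived series of $M_i$, which has the form $q^{m-1}{:}{\rm SL}(m-1,q)$. Every non-trivial quotient of $E_i$ maps onto $\PSL(m-1,q)$, so $E_i$ has no proper subgroup of index less than $q^{m-2}$. Hence again $E_i\leqslant K^+$.

In both cases $E_i\unlhd K^+$, and $E_i$ has no non-trivial quotient of rank at most $r$. Since $K^+/K$ has rank at most $r$, we obtain
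\[
\prod_iE_i\leqslant K\leqslant N:=\prod_iN_{T_i}(E_i).
\]
The group $E_i$ is the only normal subgroup of its form in $K\cap T_i$. So $L_x$ normalises $N$, and $x^N$ is a block for $L$ with stabiliser $NL_x$. The corresponding partition satisfies (2). The transitive group induced by $N$ on $x^N$ is a quotient of $N/\prod E_i$. It therefore has bounded order, or is abelian with at most $\ell$ generators. Its normaliser in $\Sym(x^N)$ is restricted, which proves (1).
\end{proof}

\section{Reduction result}

In this section we build the chain of quotients. From now on $(\Gamma,R)$ is an $(r,k)$-graph with vertex set $\Omega$ of size $n$, and $G=\Aut(\Gamma)$. Take $\ell_0,j_0$ from Proposition \ref{largeT} with $\kappa=k!$. Fix $m_0>\max\{\ell_0,2j_0,8\}$ large enough for that proposition, and for Proposition \ref{primitive} with $\kappa=k!\,\ell_0!$.

A \emph{tower} is a chain $\cP_0,\ldots,\cP_t$ of successively strictly coarser partitions of $\Omega$, starting with the partition into singletons. For $\Delta\in\cP_i$, let $[\Delta]$ be the set of its \emph{children}, that is, the parts of $\cP_{i-1}$ inside it. The parts of $\cP_t$ are the \emph{top parts}. We require that there are at most $k$ top parts, and that the parts of $\cP_i$ within one top part have equal size. Thus $t\leqslant k\log_2n$.

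Call $S\leqslant\Sym(\cP_{i-1})$ \emph{standard at level $i$} if the following hold.
\begin{itemize}
\item $S$ is a direct power of $A_m$ or $\PSL(m,q)$, where $m\geqslant m_0$.
\item The orbits of $S$ are the sets $[\Delta]$ with $\Delta\in\cP_i$.
\item On each orbit, $S$ induces a product of at most $\ell_0$ standard actions, in which the subsets have size at most $j_0$.
\item The groups $S^{[\Delta]}$ within one top part are permutation isomorphic.
\end{itemize}

\begin{theo}\label{reduction}
There are a bounded $c$ and a $G$-invariant tower, whose top parts are the $G$-orbits, in which each level $i\geqslant1$ is of one of the following kinds.
\begin{enumerate}[{\rm (a)}]
\item \emph{Small:} for each $\Delta\in\cP_i$ with more than one child, $G_\Delta^{[\Delta]}$ is primitive and $c$-restricted.
\item \emph{Large:} $G^{\cP_{i-1}}$ has a normal subgroup $S_i$ that is standard at level $i$.
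\end{enumerate}
In case {\rm (b)}, $S_i$ contains every subgroup of $G^{\cP_{i-1}}$ that is standard at level $i$.
\end{theo}
\begin{proof}
Suppose that we have reached a partition $\cP$ with $G^\cP\neq1$. Let $S$ be a minimal normal subgroup of $G^\cP$, and let $\cQ$ be the partition of $\Omega$ given by its orbits. For $\Delta\in\cQ$, let $L$ be the group induced by $G_\Delta$ on the parts of $\cP$ in $\Delta$. Then $S$ induces a transitive normal subgroup of $L$, and $L$ has a $k!$-balanced subgroup by Lemma \ref{inherit}(3).

If $S$ is abelian, then $L$ is restricted by Lemma \ref{bounded}(1). If $S$ is a power of $T$ with $m(T)<m_0$, then $L$ is restricted by Lemma \ref{smallT}. In these cases, pass from $\cP$ to $\cQ$ along an unrefinable chain of $G$-invariant partitions. The local groups in this chain are primitive or trivial, and are sections of the groups $L$. So all these levels are small.

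Otherwise, apply Proposition \ref{largeT} to one non-trivial $S$-orbit in each $G$-orbit that $S$ moves, and take the images of the resulting partitions under $G$. This gives a $G$-invariant partition $\cP^*$ between $\cP$ and $\cQ$. We pass from $\cP$ to $\cP^*$ by small levels, and from $\cP^*$ to $\cQ$ by one large level. Repeating the construction gives the tower.

For the last assertion, let $N$ be the kernel of $G^{\cP_{i-1}}$ on $\cP_i$. Point stabilisers in a product of standard actions are self-normalising, so $C_N(S_i)=1$. Also, $N$ has orbits of length at most $\ell_0$ on the simple factors of $S_i$. A standard subgroup $S\leqslant G^{\cP_{i-1}}$ lies in $N$ and has no non-trivial action of degree less than $m_0$. Hence $S$ normalises each factor of $S_i$. As $S$ is perfect and the outer automorphism groups of the factors are soluble, $S\leqslant S_i$.
\end{proof}

\section{The algorithm}

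In this section we prove Theorem \ref{main}. By Lemma \ref{order}(2), $|R|\leqslant n^{O(1)}$. We can therefore list the elements of $R$, and its at most $|R|^r$ subgroups, in polynomial time.

A \emph{model} is a permutation group $W\leqslant\Sym(\Lambda)$. A \emph{chart} with model $W$ on a part $\Delta$ of a tower is a coset $W\varphi$, where $\varphi:\Lambda\to[\Delta]$ is a bijection. We always use the same model for parts that have the same level and the same top part. A bijection $g$ between towers \emph{preserves} the chart $W\varphi$ on $\Delta$ if the chart on $\Delta^g$ is $W\varphi g$.

Suppose that two towers have charts with restricted models at levels $1,\ldots,i$, and let $\pi:\cP_i\to\cP'_i$ be a bijection. Representatives of the charts identify each part of $\cP_i$ with a Cartesian product of model sets. Consider the bijections $\Omega\to\Omega'$ that induce $\pi$ and preserve the partitions and charts up to level $i$. If the models do not match, there are none. Otherwise they form an explicit coset of a direct product of iterated wreath products of the models. This group is restricted. Hence:
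\begin{itemize}
\item[$(*)$] Theorem \ref{luks}(2) finds, in polynomial time, all the graph isomorphisms that induce $\pi$ and preserve the partitions and charts up to level $i$.
\end{itemize}

\subsection{Small levels}

\begin{lemma}\label{bijections}
Let $W\leqslant\Sym(\Lambda)$, and let $Q\leqslant\Sym(\Delta)$ have $r$ given generators and at most $b$ orbits. There are at most $|W|^r|\Delta|^b$ bijections $\varphi:\Lambda\to\Delta$ with $\varphi Q\varphi^{-1}\leqslant W$, and they can be listed in time polynomial in this bound.
\end{lemma}
\begin{proof}
Such a bijection is determined by the images in $W$ of the generators, together with the preimage of one point from each orbit.
\end{proof}

\begin{lemma}\label{models}
Fix $c$ and $\kappa$. For $d\geqslant2$, one can construct in time $d^{O(1)}$ a list $\cM(d)$ of restricted subgroups of $S_d$, each of order $d^{O(1)}$, with the following property. Every $c$-restricted primitive subgroup of $S_d$ that has a $\kappa$-balanced subgroup is conjugate to a subgroup of a member of $\cM(d)$.
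\end{lemma}
\begin{proof}
For affine groups, Lemma \ref{bounded}(1) shows that it suffices to include $\AGL(a,p)$ when $d=p^a$ with $a$ bounded.

Otherwise the socle is $T^\ell$, where $m(T)$ is bounded, $\ell$ is bounded by Lemma \ref{smallT}, and $|T|^\ell\leqslant d^{O(1)}$. By the O'Nan--Scott theorem, a point stabiliser in the socle is trivial, or a product of full diagonal subgroups, or a product of point stabilisers as in Theorem \ref{as}(2). So it is generated by $4\ell$ elements.

The multiplication tables of all these groups $T^\ell$ can be built in time $d^{O(1)}$ from the usual permutation or matrix generators of the simple groups. By exhaustive search we find their automorphisms, and their core-free $4\ell$-generated subgroups of index $d$. For each coset action we include the normaliser of $T^\ell$ in $S_d$. An element of this normaliser is determined by an automorphism of $T^\ell$ and the image of one point. So the normaliser has order $d^{O(1)}$ and can be listed. It is restricted, as in the proof of Lemma \ref{smallT}.
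\end{proof}

Fix these lists for $\kappa=k!$ and the constant $c$ of Theorem \ref{reduction}, enlarged so that all groups of rank at most $r$ are $c$-restricted. Let $\cM(1)$ consist of the trivial group.

A \emph{guess} consists of an $R$-invariant tower, a marking of its levels as small or large, and an $R$-invariant family of charts at the small levels, with models from the lists $\cM(d)$. A guess is \emph{correct} if the marked tower is as in Theorem \ref{reduction} and $G$ preserves the charts.

\begin{lemma}\label{guesses}
There is a correct guess, and all guesses can be listed in polynomial time.
\end{lemma}
\begin{proof}
Take the tower of Theorem \ref{reduction}. At a small level, choose a part $\Delta$ in each top part. By Lemmas \ref{inherit}(3) and \ref{models}, it has a $G_\Delta$-invariant chart with a listed model. The images of these charts under $G$ give a correct guess.

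To count guesses, we first count chains of subgroups. Let $Q$ have rank at most $r$. By Lemma \ref{models}, each maximal subgroup of index $d$ in $Q$ is a point stabiliser for a homomorphism from $Q$ to a member of $\cM(d)$. So there are at most $d^b$ such subgroups, for a constant $b$. By induction, the number of maximal chains of subgroups of $Q$ is at most
\[
\sum_{d\geqslant2}d^b(|Q|/d)^{b+2}\leqslant|Q|^{b+2}.
\]
Chains in $R$ have length $O(\log n)$. Hence there are $n^{O(1)}$ weakly increasing sequences of at most $1+k\log_2n$ subgroups of $R$, and we can list them.

Fix a vertex $\omega$ in each $R$-orbit. In an $R$-invariant tower, the stabilisers of the parts containing $\omega$ form such a sequence. Each of these parts is determined by its stabiliser and by one of its vertices from each $R$-orbit that it meets. It is enough to record, for each $\omega$ and each $R$-orbit, the first level at which the part meets that orbit and one vertex in the intersection. So the marked towers can be listed in polynomial time.

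Finally, consider a small level and a top part in which each part has $d\geqslant2$ children. We choose a model, and an $R_\Delta$-invariant chart for one part $\Delta$ in each of at most $k$ orbits of $R$. By Lemma \ref{bijections}, there are $d^{O(1)}$ choices. The product of the numbers $d$ over all levels and top parts is at most $n^k$, which completes the proof.
\end{proof}

\subsection{Large levels}

\begin{lemma}\label{candidates}
Given a guess and a level $i$ marked large, one can list in polynomial time a set of groups standard at level $i$, together with explicit product coordinates on their orbits. If the guess is correct, then the list contains $S_i$.
\end{lemma}
\begin{proof}
Suppose that the guess is correct. We describe $S_i$ by data for which there are only polynomially many possibilities.

For each simple factor $T_a$ of $S_i$, let $\Theta_a$ be its natural set of $m$ points if it is alternating, and its set of points and hyperplanes if it is projective. Identifying these objects with their stabilisers in $T_a$, we obtain an action of $R$ by conjugation on the disjoint union $\Theta=\bigsqcup_a\Theta_a$.

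Each factor $T_a$ acts non-trivially on some $[\Delta]$, and at most $\ell_0$ factors do so for a given $\Delta$. Hence $R$ has at most $k\ell_0$ orbits on the factors. By Lemma \ref{inherit}, the stabiliser in $R$ of $\Delta$ and $T_a$ is $k!\,\ell_0!$-balanced on the corresponding coordinate of $[\Delta]$. So Proposition \ref{primitive} applies. A collineation group has equally many orbits on points and on hyperplanes, so in both cases $R$ has boundedly many orbits on $\Theta$. We now need three pieces of data.
\begin{enumerate}[{\rm (i)}]
\item The $R$-set $\Theta$ and its partition into the sets $\Theta_a$. These are determined by boundedly many subgroups of $R$ and boundedly many points.
\item In the projective case, the pair $(m,q)$ and the incidence relation on one $\Theta_a$ from each $R$-orbit. By Proposition \ref{primitive}(b), $N_R(T_a)$ acts on $\Theta_a$ inside the normaliser of a Singer cycle. That normaliser is an explicit group of polynomial order, so Lemma \ref{bijections} lists the possibilities.
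\item The map $\lambda$ that sends $x\in\cP_{i-1}$ to the subset of $\Theta$ formed by its coordinates. This map is $R$-equivariant and $|\lambda(x)|\leqslant\ell_0j_0$. So it is determined by at most $k$ subsets of bounded size.
\end{enumerate}
Items (i) and (ii) determine $S_i$ as a group on $\Theta$. For $s\in S_i$ and $x\in[\Delta]$, the image $x^s$ is the unique $y\in[\Delta]$ with $\lambda(y)=\lambda(x)^s$.

For an arbitrary guess, we run through all such data. We retain those for which $\lambda$ identifies each $[\Delta]$ with a product of standard sets, as the definition of a standard group requires.
\end{proof}

A listed group $S$ gives charts at its level, as follows. In $T=A_m$ fix a Sylow $2$-subgroup $B$, and in $T=\PSL(m,q)$ let $B$ be the upper unitriangular group. Choose a copy of $B$ in each factor of $S$, and let $P$ be their product. Thus $P$ is a Sylow subgroup of $S$.

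For each permutation isomorphism type of $S^{[\Delta]}$, fix a product $\Lambda$ of standard sets for $T^\ell$. In the projective case we use points in every coordinate, since hyperplanes can be exchanged for points by a duality normalising $B$. The chart on $\Delta$ consists of all bijections $\Lambda\to[\Delta]$ that carry the pair $(T^\ell,B^\ell)$ to $(S^{[\Delta]},P^{[\Delta]})$. One such bijection can be read off from the product coordinates.

The model of this chart is generated by the permutations of coordinates of the same type, together with $N_{S_m}(B)$ or $N_{\PGammaL(m,q)}(B)$ in each coordinate. These normalisers are a Sylow $2$-subgroup of $S_m$ and the stabiliser of a complete flag, so they are explicit soluble groups. As $\ell\leqslant\ell_0$, the model is restricted.

\subsection{Proof of Theorem \ref{main}}

For each guess, process the levels marked large in increasing order. When level $i$ is reached, all lower levels have charts. For each group in the list of Lemma \ref{candidates}, use $(*)$ to test whether each of its generators lifts to an automorphism of $\Gamma$ that preserves those charts. If no group passes this test, abandon the guess. Otherwise choose a group of largest order that passes, record the lifts of its generators, and use it to define the charts at level $i$. Write $P_i$ for the Sylow subgroup used.

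When all levels have charts, use $(*)$ to compute the group of automorphisms that fix every top part and preserve all the charts, and record its generators. The total time is polynomial. Whether or not the guess is correct, every recorded permutation is an automorphism of $\Gamma$.

Now suppose that the guess is correct. We prove the following by induction on $i$.
\begin{enumerate}[{\rm (1)}]
\item If level $i$ is large, then the group chosen there is $S_i$.
\item For each $g\in G$, there is a product $h$ of lifts recorded at levels at most $i$ such that $gh$ preserves all charts at levels at most $i$. This $h$ acts trivially on $\cP_i$.
\end{enumerate}

By (2) for $i-1$, a listed group passes the test if and only if it lies in $G^{\cP_{i-1}}$. So (1) follows from Lemma \ref{candidates} and the last assertion of Theorem \ref{reduction}.

For (2), treat the large levels $j\leqslant i$ in decreasing order. The current element $g$ normalises $S_j$. By Sylow's theorem, there is $s\in S_j$ with $P_j^{gs}=P_j$. Multiply $g$ on the right by a product of recorded lifts that induces $s$. The new element normalises both $S_j$ and $P_j$, so it preserves the charts at level $j$. The multiplier acts trivially on $\cP_j$, so it does not disturb the levels already treated. Every element of $G$ preserves the charts at small levels. This proves (2).

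Taking $i=t$ shows that the permutations recorded for a correct guess generate $G$. Hence so do the permutations recorded for all guesses together, and (a) follows.

For (b), run the same procedure on $(\Gamma',R')$. For each pair of completed guesses of the same height, and each of the at most $k!$ bijections between their top parts, apply $(*)$. Any map found is an isomorphism.

Conversely, let $g:\Gamma\to\Gamma'$ be an isomorphism, and take a correct guess for $\Gamma$. Its image under $g$ is invariant under $\Aut(\Gamma')$, and hence under $R'$. So it is a correct guess for $\Gamma'$, and by (1) the groups chosen at its large levels are the $S_j^g$. As in the proof of (2), we can multiply $g$ by automorphisms of $\Gamma'$, working downwards, until it carries each $P_j$ to the Sylow subgroup chosen for $\Gamma'$. The resulting isomorphism preserves all charts, so $(*)$ finds an isomorphism for this pair of guesses. \qed

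\section{Bicirculants and Cayley graphs}

We finish by applying Theorem \ref{main} to some familiar families. A Cayley graph is assumed to be given with its group and connection set, and a $k$-circulant with a defining automorphism.

\begin{corol}\label{families}
Fix $k$, $r$ and $e\geqslant2$. Isomorphism can be decided, and automorphism groups computed, in polynomial time for each of the following families:
\begin{enumerate}[{\rm (a)}]
\item $k$-circulants, and in particular bicirculants;
\item graphs given with a vertex-transitive metacyclic group, and in particular Cayley graphs of dihedral, dicyclic and semidihedral groups;
\item Cayley graphs of groups with an $r$-generated abelian subgroup of index at most $k$;
\item all Cayley graphs whose order is not divisible by the $e$-th power of a prime.
\end{enumerate}
\end{corol}
\begin{proof}
Cyclic groups have rank at most $1$ and metacyclic groups have rank at most $2$, which gives (a) and (b). In (c), the abelian subgroup can be found by trying all $r$-tuples of elements. It has rank at most $r$ and is semiregular with at most $k$ orbits.

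For (d), a finite group whose Sylow subgroups are all $b$-generated is $(b+1)$-generated, by a theorem of Guralnick \cite{Gu} and Lucchini \cite{Luc}. Applying this to every subgroup shows that the groups in (d) have rank at most $e$.
\end{proof}

The orders in (d) have natural density $1/\zeta(e)$, which tends to $1$ as $e$ grows. Thus, for every $\varepsilon>0$, the isomorphism problem for Cayley graphs of arbitrary groups is solvable in polynomial time on a set of orders of density greater than $1-\varepsilon$.

The graph enters the proof only through Theorem \ref{luks}(2), which applies equally to relational structures of fixed arity. So Theorem \ref{main} holds for those structures too. The equality of the orbit lengths is used in Lemma \ref{inherit}(3), and we do not know whether it can be dropped.

\end{document}
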